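\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate,indentfirst}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{prob*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\diag}{\operatorname{diag}}
\def\ov{\overline}

\title{On recognition of direct powers of $L_n(2)$ by spectrum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang, Gorshkov, Staroletov, and Vasil$'$ev proved that a finite group with the same element orders as the $k$-th direct power of $L_n(2)$ is isomorphic to this power whenever $n=2^l\geq56k^2$. We give a short proof of their theorem. The proof also works for $n=2^l\geq80k$, and so the dimension needed for recognizability grows linearly with~$k$.
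\end{abstract}

\section{Introduction}

Throughout, a group means a finite group. Simple groups of Lie type are named as in \cite{atlas}, with $L_d^+(u)=L_d(u)$ and $L_d^-(u)=U_d(u)$, and $Alt_d$ is the alternating group of degree~$d$. The set $\omega(G)$ of element orders of $G$ is its \emph{spectrum}, and $G$ is \emph{recognizable} if $\omega(H)=\omega(G)$ implies $H\simeq G$.

For simple groups, the solution of the recognition problem has recently been completed \cite{GSV}; see \cite{survey} for its history. In particular, $L_n(2)$ with $n=2^l\geq32$ has been known to be recognizable since \cite{GrVas}. The first recognizable proper powers of simple groups were $Sz(2^7)^2$ \cite{Maz97}, $J_4^2$ \cite{GorMas}, and $L_n(2)^3$ with $n=2^l\geq64$ \cite{Gor22}. These examples suggested the following question.

\begin{prob*}{\em\cite[Problem~20.58(a)]{Kourovka}}
Given $k$, can one find a nonabelian simple group whose $k$-th direct power is recognizable?
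\end{prob*}

Yang, Gorshkov, Staroletov, and Vasil$'$ev \cite[Theorem~1]{YGSV} showed that $L_n(2)$ is such a group whenever $n=2^l\geq56k^2$. We are not aware of another proof of this result. Our purpose is to give a simpler one, which also covers a wider range of~$n$.

\begin{theorem}\label{t:main}
Let $k$ be a positive integer, and let $n$ be a power of $2$ such that $n\geq\min\{56k^2,80k\}$. Then every finite group $G$ with $\omega(G)=\omega(L_n(2)^k)$ is isomorphic to $L_n(2)^k$.
\end{theorem}

\begin{rem}
Let $n_0(k)$ be the least power of $2$ such that $L_n(2)^k$ is recognizable for all $n=2^l\geq n_0(k)$. The paper \cite{YGSV} shows that $n_0(k)\geq2k$ and closes by asking how $n_0(k)$ grows. Together with Theorem~\ref{t:main}, this gives $2k\leq n_0(k)<160k$.
\end{rem}

Several ideas are taken from \cite{YGSV}, which in turn builds on \cite{Gor22}. These are the use of primitive prime divisors $r_i$ of $2^i-1$ for $i>n/2$ together with a bound for solvable groups, the bound on the rank coming from the $2$-exponent, the counting of multiplicative orders in a classical group, and the products of pairs $r_ir_{n-i}$. We also follow \cite{YGSV} in excluding permutations of the simple factors and normal $2$-subgroups. The simplification comes from three changes.

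First, we factor out the largest normal subgroup that is solvable with respect to all the primes $r_i$ with $i>n/3$. A diagonal subgroup then gives an exchange property for each simple factor of the socle separately (Lemma~\ref{l:exchange}). This replaces both the analysis of chief factors and the Hall--Higman type argument of \cite{YGSV}. Second, one count eliminates the unwanted classical groups in all characteristics, and one comparison of degrees gives the number of factors and their dimensions. Third, elements of order $r_ir_{n-i}$ also dispose of graph automorphisms and of all normal subgroups of odd order. As a result, we need neither the spectra of classical groups, nor tables of cocliques in prime graphs, nor Wall's theorem on bilinear forms, nor the known case $k=1$. We do use the classification of finite simple groups, including the Schreier conjecture.

Section~2 contains the facts on element orders, and Section~3 contains four general lemmas on groups. Theorem~\ref{t:main} is proved in Section~4.

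\section{Preliminaries: arithmetic of element orders}

We write $\pi(G)$ for the set of primes dividing $|G|$, $[a,b]$ for the least common multiple of $a$ and $b$, and $\Pi(A)$ for the product of the primes in a set~$A$. By the Bang--Zsigmondy theorem \cite{Zs}, for every $i>6$ there is a prime modulo which $2$ has order~$i$. Fix one and call it $r_i$. Then $r_i\equiv1\pmod i$. Looking at eigenvalues, we see the following.
\begin{itemize}
\item[$(*)$] If $r_i$ divides the order of an invertible matrix over $\mathbb F_2$, then its characteristic polynomial has an irreducible factor of degree divisible by~$i$.
\end{itemize}

In this section, $n\geq64k$ is a power of $2$. Put $L=L_n(2)=GL_n(2)$, $P=L^k$, and
$$\Omega=\{r_i\mid n/2<i\leq n\},\qquad \Sigma=\{r_i\mid n/3<i\leq n\}.$$
Since $\Omega\subseteq\pi(L)$, we have $\Pi(A)\in\omega(P)$ for every $k$-element subset $A$ of~$\Omega$.

\begin{lem}\label{l:P}
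\begin{enumerate}[{\em(i)}]
\item $2n\notin\omega(P)$, and $r_i\notin\pi(P)$ for $i>n$.
\item An element order of $P$ is divisible by at most $k$ primes from $\Omega$ and by at most $2k$ primes from $\Sigma$.
\item If $n/3<j\leq n/2$ and $A$ consists of $k$ primes $r_i$ with $2n/3<i\leq n$ and $i\neq2j$, then $r_j\Pi(A)\notin\omega(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
A $2$-element $x\in L$ satisfies $x^n-1=(x-1)^n=0$. This and $(*)$ give~(i).

Let $x\in L$. Among the primes of $\Sigma$, an irreducible factor of degree $D$ in $(*)$ can account only for $r_D$ and $r_{D/2}$, and for the latter only if $D>2n/3$. The degrees of the factors add up to~$n$. So $|x|$ is divisible by at most one prime from $\Omega$ and at most two primes from $\Sigma$, which gives~(ii). Moreover, if $r_i$ divides $|x|$ and $i>2n/3$, then no other prime from $\Sigma$, except possibly $r_{i/2}$, divides~$|x|$. Now (iii) follows, because the primes of $A$ occupy all $k$ coordinates of an element of~$P$.
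\end{proof}

Call a set $I$ \emph{admissible} if it consists of $k$ integers from the open interval $(n/2,2n/3)$. This interval contains $\lfloor n/6\rfloor\geq3k$ integers. For admissible $I$, put
$$I^*=I\cup\{n-i\mid i\in I\},\qquad b(I)=\prod_{j\in I^*}r_j.$$
Block diagonal matrices show that $r_ir_{n-i}\in\omega(L)$ for $i\in I$, so $b(I)\in\omega(P)$. The next lemma is a variant of \cite[Lemma~2.13]{YGSV}.

\begin{lem}\label{l:full}
Let $I$ be admissible.
\begin{enumerate}[{\em(i)}]
\item If $b(I)\in\omega(L_{d_1}(2)\times\dots\times L_{d_m}(2))$, where $m\leq k$ and $d_1,\dots,d_m\leq n$, then $m=k$ and $d_1=\dots=d_m=n$.
\item If a prime $p$ divides none of the numbers $2^j-1$ with $j\in I^*$, then $p\,b(I)\notin\omega(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be an element of a product as in (i), with $|x|$ divisible by $b(I)$. View $x$ as a block diagonal matrix of size $d_1+\dots+d_m\leq kn$. For $j\in I^*$, its characteristic polynomial has an irreducible factor $f_j$ whose degree is a multiple of $j$ not exceeding~$n$. Two different integers from $(n/3,2n/3)$ have no common multiple in $[1,n]$, so the $f_j$ are distinct. Since $\sum_{j\in I^*}j=kn$, the size of $x$ is exactly $kn$, which proves~(i). It also follows that $\deg f_j=j$ and that the characteristic polynomial is the squarefree product of the~$f_j$. Hence $|x|$ divides $\prod_{j\in I^*}(2^j-1)$, which proves~(ii).
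\end{proof}

We denote a simple classical group by one of the symbols
\begin{equation}\label{eq:classical}
L_d^\varepsilon(u),\quad S_{2d}(u),\quad O_{2d+1}(u),\quad O_{2d}^\varepsilon(u),
\end{equation}
where $d\geq2$, $u$ is a power of a prime $v$, and the sign $\varepsilon$ is identified with~$\pm1$. Recall that in a simple group of Lie type of characteristic $v$, maximal tori are abelian and every $v'$-element lies in one of them.

\begin{lem}\label{l:simple}
Let $S$ be a nonabelian simple group with $\omega(S)\subseteq\omega(P)$ and $|\pi(S)\cap\Omega|>3n/8$. Then either $S\simeq L_d(2)$ with $d\leq n$, or $S$ is a group from \eqref{eq:classical} with $d\leq n/2+1$.
\end{lem}

\begin{proof}
Note that $3n/8\geq24k$. The sporadic groups and the Tits group have at most $15$ prime divisors \cite{atlas}, so $S$ is none of them.

If $S$ is exceptional of characteristic $v$, then $\pi(S)\setminus\{2,3,v\}$ is covered by the prime divisors of the orders of at most $17$ maximal tori \cite[Lemma~1.3]{VV}. Indeed, a Suzuki or Ree group has at most $13$ orders of maximal tori, and in the other cases one torus suffices for each of the at most $17$ distinct cyclotomic factors in the order formula. Lemma~\ref{l:P}(ii) gives $|\pi(S)\cap\Omega|\leq17k+1$, a contradiction.

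If $S=Alt_d$, then $d\leq2n+1$ because $2n\notin\omega(S)$. Consider the $n/8$ primes $r_i\in\Omega$ with $i\equiv1\pmod4$. As $i$ is odd, $r_i\equiv1\pmod{2i}$ and $2$ is a square modulo~$r_i$. Since $2i+1\equiv3\pmod8$, we get $r_i\geq4i+1>d$. Thus $|\pi(S)\cap\Omega|\leq3n/8$, a contradiction.

So $S$ is as in \eqref{eq:classical}. Put $h=n/2$ and assume that $d\geq h+2$.

Let $u$ be odd. The matrix group covering $S$ has a subgroup $SL_{h+1}(u)$, or $SU_{h+1}(u)$ in the unitary case, that fixes a nonzero vector. (In the symplectic and orthogonal cases it acts on a dual pair of totally singular subspaces; the Witt index is at least $d-1$.) This subgroup contains no nontrivial scalars and so embeds in~$S$. It contains $GL_h(u)$ or $GU_h(u)$ and hence, $h$ being even, an element of order $u^h-1$. But $h$ is a power of $2$, so $4h=2n$ divides $u^h-1$, contrary to Lemma~\ref{l:P}(i).

Thus $u=2^f$. By the order formulas, $r_j\in\pi(S)$, where $j=fd$ if $S$ is linear, $j=2f(d-1)$ if $S$ is symplectic or orthogonal, and $j=2fd'$ with odd $d'\in\{d-1,d\}$ if $S$ is unitary. Since $j\leq n$, the group $S$ is linear, $f=1$, and $d\leq n$.
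\end{proof}

For $S$ from \eqref{eq:classical}, the orders of the maximal tori are exactly the numbers
\begin{equation}\label{eq:tori}
\frac1c\prod_{i=1}^t(u^{d_i}-\varepsilon_i),\qquad d_1+\dots+d_t=d,\quad d_i\geq1,\quad\varepsilon_i=\pm1,
\end{equation}
subject to the following conditions \cite[Lemma~1.2]{VV}. If $S=L_d^\varepsilon(u)$, then $\varepsilon_i=\varepsilon^{d_i}$ and $c=(u-\varepsilon)\gcd(d,u-\varepsilon)$. Otherwise $c$ is a divisor of $4$ determined by $S$, and the signs are arbitrary, except that their product is $\varepsilon$ for $S=O_{2d}^\varepsilon(u)$.

Let $r\neq v$ be an odd prime. If $S=L_d^\varepsilon(u)$, let $e(r)=\varphi(r)$ be the order of $\varepsilon u$ modulo~$r$. Otherwise let $e(r)$ be the order of $u$ modulo $r$, and put $\varphi(r)=e(r)$ if $e(r)$ is odd and $\varphi(r)=e(r)/2$ if it is even. In all cases, an even value of $\varphi$ comes from one value of $e$, and an odd value from at most two. The function $\varphi$ and the following facts are known (cf.\ \cite[Lemmas~2.4 and~2.13]{Vas15}); we include the short proof.

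\begin{lem}\label{l:tori}
Let $S$ be as in \eqref{eq:classical}, and let $r,s\in\pi(S)\setminus\{v\}$ be distinct primes greater than~$d$. Then $\varphi(r)\leq d$, and the following hold.
\begin{enumerate}[{\em(i)}]
\item If $e(r)=e(s)$, then $r$ and $s$ divide the orders of the same maximal tori.
\item If $\varphi(r),\varphi(s)<d/2$, then $rs\in\omega(S)$.
\item If $\varphi(r),\varphi(s)>d/2$ and $e(r)\neq e(s)$, then $rs\notin\omega(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Whether $r$ divides a given factor $u^{d_i}-\varepsilon_i$ in \eqref{eq:tori} depends only on $e(r)$. If it does, then $\varphi(r)$ divides $d_i$; in particular, $\varphi(r)\leq d$. When $d_i=\varphi(r)$, it does so for a suitable permitted sign, and $d_i$ and this sign determine~$e(r)$.

The prime $r$ divides the number \eqref{eq:tori} exactly when it divides one of the factors, unless $S=L_d^\varepsilon(u)$ and $e(r)=1$. In that case, as $r>d$, each factor has the same $r$-part as $c$, so $r$ divides \eqref{eq:tori} exactly when $t\geq2$. This proves~(i). For (ii), take the partition with parts $\varphi(r)$, $\varphi(s)$, and $d-\varphi(r)-\varphi(s)$, using the last sign to meet the condition on signs. For (iii), note that a partition of $d$ has at most one part greater than $d/2$. If $rs$ divides \eqref{eq:tori}, then this part equals both $\varphi(r)$ and $\varphi(s)$, and $r$ and $s$ divide the corresponding factor, so $e(r)=e(s)$.
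\end{proof}

\section{Preliminaries: group-theoretic tools}

Let $\rho(t)$ be the largest value of $|\pi(H)|$ over the solvable groups $H$ in which no element order has more than $t$ distinct prime divisors. We quote two published estimates; sharper ones can be found in \cite{JK}.

\begin{lem}\label{l:rho}
For all $t\geq1$, we have $\rho(t)\leq t(t+3)/2$ {\em\cite{Zhang}} and $\rho(t)\leq6t$ {\em\cite{Yang}}.
\end{lem}

For a set $\sigma$ of primes, a group is \emph{$\sigma$-solvable} if its nonabelian composition factors are $\sigma'$-groups.

\begin{lem}\label{l:hall}
If $H$ is $\sigma$-solvable and no element order of $H$ is divisible by more than $t$ primes from $\sigma$, then $|\pi(H)\cap\sigma|\leq\rho(t)$.
\end{lem}

\begin{proof}
By \cite[Theorem~3.20]{Isaacs}, $H$ has a Hall $\sigma$-subgroup. Intersecting this subgroup with a composition series of $H$ shows that it is solvable.
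\end{proof}

\begin{lem}\label{l:diag}
Let $S$ be a nonabelian simple direct factor of the socle of a group~$G$. Let $A$ be a set of primes such that $\Pi(A)$ lies in $\omega(G)$ and is coprime to $|N_G(S):SC_G(S)|$. Then there is $B\subseteq A$ such that
$$\Pi(B)\in\omega(S)\quad\text{and}\quad[a,\Pi(A\setminus B)]\in\omega(G)\ \text{ for all }a\in\omega(S).$$
\end{lem}

\begin{proof}
Let $X$ be a cyclic subgroup of order $\Pi(A)$, and define $B$ by $\Pi(B)=|N_X(S)/C_X(S)|$. By coprimeness, $N_X(S)$ induces inner automorphisms on $S$, so $\Pi(B)\in\omega(S)$. Let $Y$ be the subgroup of order $\Pi(A\setminus B)$ in~$X$. Then $N_Y(S)$ centralizes~$S$. If $y_1,\dots,y_t$ is a transversal for $N_Y(S)$ in $Y$, then the $S^{y_i}$ are distinct factors of the socle, and so $x\mapsto x^{y_1}\cdots x^{y_t}$ embeds $S$ in~$G$. Conjugation by an element of $Y$ only permutes the commuting terms of this product. Thus the cyclic group $Y$ centralizes a copy of $S$, and the lemma follows.
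\end{proof}

The last lemma is the standard argument behind \cite[Lemma~1]{Maz97-2}.

\begin{lem}\label{l:frob}
Let a Frobenius group with abelian kernel $F$ and complement $C$ act faithfully on a vector space $V$ over a field of characteristic not dividing~$|F|$. Then $\sum_{c\in C}c$ is a nonzero operator on~$V$. In particular, $C$ fixes a nonzero vector.
\end{lem}

\begin{proof}
After extending the field, take a common eigenvector $w$ of $F$ with character $\lambda\neq1$. For $1\neq c\in C$, the map $x\mapsto x^{-1}x^c$ is a bijection of $F$, so $c$ does not fix~$\lambda$. Hence the vectors $wc$, $c\in C$, belong to distinct characters of $F$, and their sum is nonzero.
\end{proof}

\section{Proof of Theorem 1}

Let $k$ and $n$ be as in the theorem. Then $n\geq64k$, so the notation and results of Section~2 apply. Moreover,
\begin{equation}\label{eq:room}
n/8\geq\rho(k)+2k+4\qquad\text{and}\qquad n/6\geq\rho(2k)+k.
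\end{equation}
Indeed, for $k=1$ we use $n\geq64$, $\rho(1)\leq2$, and $\rho(2)\leq5$, and for $k\geq2$ we use $n\geq80k$ and $\rho(t)\leq6t$.

Suppose that $\omega(G)=\omega(P)$. By Lemmas~\ref{l:P}(ii) and~\ref{l:hall}, every $\Sigma$-solvable subgroup $H$ of $G$ satisfies
\begin{equation}\label{eq:few}
|\pi(H)\cap\Omega|\leq\rho(k)\qquad\text{and}\qquad|\pi(H)\cap\Sigma|\leq\rho(2k).
\end{equation}
Let $N$ be the largest normal $\Sigma$-solvable subgroup of $G$, and put $\ov G=G/N$. Then $\ov G\neq1$, since $|\Omega|=n/2>\rho(k)$. No minimal normal subgroup of $\ov G$ is $\Sigma$-solvable. Therefore the socle of $\ov G$ is
$$K=S_1\times\dots\times S_m,$$
where each $S_i$ is a nonabelian simple group with $\pi(S_i)\cap\Sigma\neq\varnothing$, and $C_{\ov G}(K)=1$.

\begin{lem}\label{l:exchange}
Let $S$ be one of the $S_i$. There is $\Delta\subseteq\Omega$ with $|\Delta|\geq3n/8+2k+3$ such that every $k$-element subset $A$ of $\Delta$ has a nonempty subset $B$ satisfying
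\begin{equation}\label{eq:exchange}
\Pi(B)\in\omega(S)\quad\text{and}\quad[a,\Pi(A\setminus B)]\in\omega(G)\ \text{ for all }a\in\omega(S).
\end{equation}
In particular, $|\Delta\setminus\pi(S)|<k$.
\end{lem}

\begin{proof}
The group $O=N_{\ov G}(S)/SC_{\ov G}(S)$ is solvable by the Schreier conjecture. Let $H/N$ be a minimal subgroup of $N_{\ov G}(S)$ that maps onto~$O$. The kernel of this map lies in the Frattini subgroup of $H/N$, so $H/N$ is solvable and $H$ is $\Sigma$-solvable. By \eqref{eq:few}, the set $\Delta_0=\Omega\setminus\pi(H)$ omits at most $\rho(k)$ primes of~$\Omega$. Its members divide neither $|N|$ nor~$|O|$. So for each $k$-element subset $A$ of $\Delta_0$ we have $\Pi(A)\in\omega(\ov G)$, and Lemma~\ref{l:diag} gives a subset $B$, possibly empty, satisfying \eqref{eq:exchange}.

Suppose that $\pi(S)\cap\Omega=\varnothing$. Then $B$ is always empty, and $r_j\in\pi(S)$ for some $j$ with $n/3<j\leq n/2$. Since $n/3\geq\rho(k)+k+1$, we can choose $A\subseteq\Delta_0$ as in Lemma~\ref{l:P}(iii). But \eqref{eq:exchange} gives $r_j\Pi(A)\in\omega(G)$, a contradiction.

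So there is $r\in\pi(S)\cap\Omega$. The set $\Delta=\Delta_0\setminus\{r\}$ has the required size by \eqref{eq:room}. For $A\subseteq\Delta$, Lemma~\ref{l:P}(ii) gives $r\Pi(A)\notin\omega(G)$, and hence $B\neq\varnothing$.
\end{proof}

\begin{lem}\label{l:linear}
We have $m\leq k$, and $S_i\simeq L_{d_i}(2)$ with $d_i\leq n$ for every~$i$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:exchange}, $|\pi(S_i)\cap\Omega|>3n/8>k$ for every~$i$. If $m>k$, we can pick distinct primes of $\Omega$ from $k+1$ of the factors, contrary to Lemma~\ref{l:P}(ii). So $m\leq k$.

Suppose that $S=S_i$ is not of the stated form. By Lemma~\ref{l:simple}, it is a group from \eqref{eq:classical} with $d\leq n/2+1$. All primes in $\Omega$ are at least $n/2+2$, so Lemma~\ref{l:tori} applies to them. Take $\Delta$ from Lemma~\ref{l:exchange}. Form $\Theta\subseteq(\Delta\cap\pi(S))\setminus\{v\}$ by choosing one prime for each value that $e$ takes on the latter set.

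We claim that $|\Delta\setminus\Theta|\leq k$. Otherwise there is a $k$-element subset $A$ of $\Delta\setminus(\Theta\cup\{v\})$. Take the corresponding $B$, a prime $r\in B$, and $s\in\Theta$ with $e(s)=e(r)$. An element of order $\Pi(B)$ lies in a maximal torus of $S$, whose order is divisible by $s$ by Lemma~\ref{l:tori}(i). So $s\Pi(B)\in\omega(S)$, and \eqref{eq:exchange} gives $s\Pi(A)\in\omega(G)$, contrary to Lemma~\ref{l:P}(ii). This proves the claim, and therefore $|\Theta|\geq3n/8+k+3$.

Each of the intervals $[1,d/2]$ and $[d/2,d]$ contains at most $n/4+1$ integers, of which at most $n/8+1$ are odd. So each of them contains $\varphi(r)$ for at most $3n/8+2$ primes $r\in\Theta$. Consequently, $\Theta$ contains a set $A$ of $k$ primes with $\varphi>d/2$, as well as two primes $s,s'$ with $\varphi<d/2$. By Lemma~\ref{l:tori}(iii), the corresponding set $B$ has just one element, and by Lemma~\ref{l:tori}(ii), $ss'\in\omega(S)$. Now \eqref{eq:exchange} gives $ss'\Pi(A\setminus B)\in\omega(G)$. This is a product of $k+1$ primes from $\Omega$, a contradiction.
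\end{proof}

\begin{lem}\label{l:K}
$K\simeq P$.
\end{lem}

\begin{proof}
Since $|\Out(L_d(2))|=2$ for $d\geq3$, the order of $\ov G/K$ divides $2^m m!$. As $m\leq k<n/3$, it is divisible by no prime from~$\Sigma$. The pairs $\{r_i,r_{n-i}\}$ with $n/2<i<2n/3$ are disjoint. There are at least $\rho(2k)+k$ of them by \eqref{eq:room}, and at most $\rho(2k)$ of them meet $\pi(N)$ by \eqref{eq:few}. So for some admissible $I$, the number $b(I)\in\omega(G)$ is coprime to $|N|\cdot|\ov G/K|$. Then $b(I)\in\omega(K)$, and Lemma~\ref{l:full}(i) applies.
\end{proof}

\begin{lem}\label{l:top}
$\ov G=K$.
\end{lem}

\begin{proof}
Otherwise take $g\in\ov G$ whose image in $\ov G/K$ has prime order~$p$.

Suppose that $g$ moves some factor, say $S_1$. For $x\in S_1$, we have $(xg)^p=x\,x^{g^{-1}}\cdots x^{g^{1-p}}g^p\in K$. The $S_1$-coordinate of this element is $x$ times that of $g^p$, so it can be made arbitrary. Let it have order $p^t$, the largest power of $p$ in $\omega(L)$. Then $p^{t+1}$ divides $|xg|$, which is impossible.

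So $g$ normalizes every factor, and we may regard it as an element of $\Aut(L)^k$. Here $\Aut(L)=L\rtimes\langle\tau\rangle$, where $\tau$ is the involution $x\mapsto J^{-1}(x^{\top})^{-1}J$ and $J$ is the matrix of a nondegenerate alternating form. Multiplying $g$ by an element of $K$, we may assume that each of its coordinates is $1$ or~$\tau$. Then $g$ is an involution centralizing $Sp_n(2)^k$. For even $i$ with $n/2<i<2n/3$, the subgroup $Sp_i(2)\times Sp_{n-i}(2)$ of $Sp_n(2)$ has an element of order $r_ir_{n-i}$. Hence $2b(I)\in\omega(G)$ for an admissible set $I$ of even numbers, contrary to Lemma~\ref{l:full}(ii).
\end{proof}

\begin{lem}\label{l:bottom}
$N=1$.
\end{lem}

\begin{proof}
Suppose not. Among the sections $E$ of $G$ having a normal subgroup $V\neq1$ with $E/V\simeq P$, choose one of least order. Then $V$ is a minimal normal subgroup of $E$, and by the Frattini argument its Sylow subgroups are normal in~$E$. So $V$ is an elementary abelian $p$-group for some prime $p$, and we view it as an $\mathbb F_pP$-module.

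Let $p$ be odd, and let $e\geq2$ be the order of $2$ modulo~$p$. Among any three consecutive integers there is an $i$ such that $e$ divides neither $i$ nor $n-i$ (for $e=2$, take $i$ odd). So there is an admissible $I$ such that $p$ divides no $2^j-1$ with $j\in I^*$. For $i\in I$, put $x_i=\diag(y,z)\in L$, where $y\in GL_i(2)$ has order $r_i$ and $z\in GL_{n-i}(2)$ has order $r_{n-i}$. This element acts on the abelian $2$-group $U$ of block matrices $\left(\begin{smallmatrix}1&M\\0&1\end{smallmatrix}\right)$ by $M\mapsto y^{-1}Mz$. By $(*)$, both $y$ and $z$ are irreducible, so the subgroups $\langle\diag(y,1)\rangle$ and $\langle\diag(1,z)\rangle$ fix no nonzero~$M$. These are all the subgroups of prime order in $\langle x_i\rangle$, and hence $U\langle x_i\rangle$ is a Frobenius group. Since $L$ acts on any module trivially or faithfully, Lemma~\ref{l:frob} shows that $x_i$ fixes a nonzero vector in every nonzero $\mathbb F_pL$-module.

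Place the $k$ elements $x_i$ in the $k$ different factors of $P$, and let $x$ be their product. The common fixed space in $V$ of some of the $x_i$ is invariant under the remaining factors. By induction, $x$ fixes a nonzero vector of $V$ (the same iteration is used in \cite{GV24}). As $|x|=b(I)$ is coprime to $p$, we obtain $p\,b(I)\in\omega(E)$, contrary to Lemma~\ref{l:full}(ii).

Thus $p=2$. If $P$ acts trivially on $V$, then $2b(I)\in\omega(E)$ for any admissible $I$, again contrary to Lemma~\ref{l:full}(ii). So some factor $L$ acts faithfully. Identify $\mathbb F_2^n$ with the field $\mathbb F_{2^n}$. Multiplication by an element of order $r_n$ and the squaring map $c$ generate a Frobenius subgroup of this factor, with kernel of order $r_n$ and complement $\langle c\rangle$ of order~$n$. Let $g\in E$ be a preimage of~$c$. By Lemma~\ref{l:frob}, there is $w\in V$ with
$$g^{-n}(gw)^n=w^{g^{n-1}}\cdots w^gw\neq1.$$
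So one of $g$ and $gw$ has order $2n$, contrary to Lemma~\ref{l:P}(i).
\end{proof}

Lemmas~\ref{l:K}--\ref{l:bottom} give $G\simeq P$, and Theorem~\ref{t:main} is proved.

\end{document}
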